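# The Brualdi–Hoffman problem for uniform hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which $k$-uniform hypergraph with $m$ edges has the largest spectral radius? For graphs, Brualdi and Hoffman conjectured and Rowlinson proved that it is the initial segment of the colexicographic order. For $k\ge3$ the answer was known when $m=\binom tk$. We solve the problem for $k=3$ and all large $m$, for the $p$-spectral radius with any fixed $p>1$: every maximiser is one of two explicit hypergraphs. For every $k\ge 3$ we find the sharp second-order term of the maximum, show that for almost all $m$ every maximiser is a clique plus one vertex, and show that colex fails for asymptotically at least half of all $m$.

## 1. Introduction

Fix $k\ge3$ and $p>1$, and put $q=p/(p-1)$. For a $k$-graph $H$, write $x_e=\prod_{v\in e}x_v$ and
$$P_H(x)=\sum_{e\in H}x_e,\qquad \lambda_p(H)=\max_{\|x\|_p=1}P_H(x).$$
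Up to a constant factor this is the $p$-spectral radius of Keevash, Lenz and Mubayi [8], and $k\lambda_k(H)$ is the spectral radius of the adjacency tensor. Call $H$ *extremal* if it maximises $\lambda_p$ among $k$-graphs with $m$ edges. Isolated vertices of $H$ are discarded. Throughout,
$$m=\binom tk+s,\qquad 0\le s<D:=\binom t{k-1},\qquad \sigma=s/D .$$

### Previous results

For graphs and $p=2$, Brualdi and Hoffman [4] solved the case $s=0$ and conjectured that colex is always extremal. Stanley [11] proved a bound that is sharp for $s=0$, and Rowlinson [10] proved the conjecture.

Bai and Lu [3] extended Stanley's bound to hypergraphs for $p=k$. Lu [9], settling a conjecture of Nikiforov, extended it to all $p\ge1$: if $m=\binom\xi k$ with $\xi$ real, then $\lambda_p(H)\le m\xi^{-k/p}$, with equality only for complete hypergraphs. Asymptotically this reads
$$\lambda_p(H)\le t^{-k/p}\Big(\tbinom tk+\tfrac1q\,\sigma D+O(t^{k-2})\Big).$$
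To our knowledge this is the best known result for $k\ge3$ and $p>1$. It gives the maximum only when $s=0$.

The case $p=1$ is the Frankl–Füredi problem [5]. For large $m$, Gruslys, Letzter and Morrison [6, 7] showed that colex is then optimal for $k=3$, while for $k\ge4$ it is optimal for almost all, but not all, $m$.

### New results

For a $(k-1)$-graph $L$ on $[t]$, let $H(L)$ be the complete $k$-graph on $[t]$ together with one new vertex, the *apex*, whose link is $L$. Write $S(L)=\sum_u d_L(u)^2$.

For $k=3$ we need two graphs on $[t]$ with $s$ edges. The first is the colex graph $C_{t,s}$: a clique, one further vertex joined to part of it, and isolated vertices.

For the second, let $B_a$ be the join of $K_a$ with an independent set of size $t-a$. Choose $a$ maximal with $e(B_a)\le s$, and put $b=s-e(B_a)$ and $j=e(B_{a+1})-s$. Define $Q_{t,s}$ as follows.

- If $j\le a+1$, delete from $B_{a+1}$ exactly $j$ edges at one vertex of its independent set.
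- Otherwise, if $b=3$, add a triangle inside the independent set of $B_a$.
- In all other cases, add a star $K_{1,b}$ inside the independent set of $B_a$.

**Theorem 1.** *Let $k=3$ and $p>1$. For large $m$, every extremal $3$-graph is isomorphic to $H(Q_{t,s})$ or $H(C_{t,s})$. There is $K'=K'(p)$ such that it is $H(Q_{t,s})$ if $s\le\frac12\binom t2-K't$, and $H(C_{t,s})$ if $s\ge\frac12\binom t2+K't$.*

**Theorem 2.** *Let $k\ge3$, $p>1$ and $K=500k^4$. For large $m$, every extremal $k$-graph $H$ has the following properties.*

1. *It has $t+1$ vertices if $s>0$, and $t$ vertices if $s=0$.*
2. *If $s\le D-Kt^{k-2}$, then $H=H(L)$ for some $L$.*
3. *If $H=H(L)$, then $S(L)\ge S(L')-O(t^{2k-4})$ for every $(k-1)$-graph $L'$ on $[t]$ with $s$ edges.*
4. *$\lambda_p(H)=t^{-k/p}\big(\binom tk+\frac1q\sigma^qD+O(t^{k-2})\big)$.*

*Moreover, for fixed $\varepsilon>0$ and large $m$, colex is not extremal when $\varepsilon\le\sigma\le\frac12-\varepsilon$.*

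### Method

Zheng, Li and Fan [12], extending [8], reduce spectral Turán problems to hypergraphs of large minimum degree. They delete the vertex with the smallest eigenvector entry, and compare the loss, which is proportional to $x_v^p$, with the growth of the extremal function.

Like them, we look at light vertices, but we move edges from one to another. Deleting a light vertex costs an amount proportional to $x_v^p$ and frees about $Dx_v^{p-1}$ edges. Those edges are worth more at a second light vertex, so a similar minimum-degree reduction holds with at most one exceptional vertex (Lemma 5). A third-order exchange inequality (Lemma 8) then gives the exact answer for $k=3$.

The connection with sums of squared degrees was found for $p=1$ in [6, 7]. Maximising $S$ over graphs is the problem of Ahlswede and Katona [2], and the ties that we must break appear in the classification [1]. Our proofs are self-contained.

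**Conventions.** We argue along an arbitrary sequence of extremal hypergraphs with $m\to\infty$ and pass to subsequences freely. We write $e_i$ for the elementary symmetric polynomials. A family on an ordered set is *shifted* if it is closed under replacing a vertex by an earlier one.

## 2. Deleting light vertices

Let $H$ be extremal, with $n$ vertices. Let $M$ be its family of non-edges and put $\nu=|M|$. Let $x\ge0$ be a multiple of an optimal vector, and set $N=\sum x_v^p$ and $\mu=kP_H(x)/N$.

**Lemma 3.** *All $x_v$ are positive, and*
$$\ell_v:=\partial_vP_H(x)=\mu x_v^{p-1}.\tag{1}$$
*Also $x_e>x_f$ for all $e\in H$ and $f\in M$. In particular, $M$ is shifted when the vertices are ordered by increasing weight.*

*Proof.* An edge of weight zero could be replaced by $k-1$ vertices of positive weight and a new vertex of small weight $\varepsilon$. This raises $P_H$ by order $\varepsilon$ and $N$ by $\varepsilon^p$, contradicting extremality. So $x>0$, and (1) is the Lagrange condition.

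If $x_f\ge x_e$, replace $e$ by $f$. Extremality forces equality, and $x$ remains optimal. But then (1) fails for the new hypergraph at a vertex of $f\setminus e$. ∎

If $H'$ has $m$ edges and $x'\ge0$ satisfies $\sum (x'_v)^p=N+\delta$ with $|\delta|\le N/2$, then extremality gives
$$P_{H'}(x')\le P_H(x)(1+\delta/N)^{k/p}=P_H(x)+\mu\delta/p+O(\mu\delta^2/N).\tag{2}$$
For the rest of this section take $N=t$.

**Lemma 4.** *We have $\mu=(1+o(1))D$ and $\max x_v\le1+o(1)$. There is a set $U$ of $(1+o(1))t$ vertices, all of weight $1+o(1)$.*

*Proof.* Let $\psi(z)=z^p/p-z+1/q\ge0$, and write $x^p=(x_v^p)_v$. Then
$$\frac1p\Big(\frac{t^k}{k!}-e_k(x^p)\Big)+\frac1p\sum_{e\in M}x_e^p+\sum_{e\in H}\psi(x_e)=\frac mq+\frac{t^k}{p\,k!}-P_H(x).$$
The three terms on the left are nonnegative, and $P_H(x)\ge\binom tk$. Hence each is $O(t^{k-1})$, and $\mu=(1+o(1))D$.

Fix a small $\varepsilon>0$. Choose $k$ independent vertices with distribution $x^p/t$, and let $\xi_1,\dots,\xi_k$ be the logarithms of their weights. Since $z^p=O_\varepsilon(\psi(z))$ when $|\log z|>\varepsilon$, the three bounds give
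$$\Pr\big(|\xi_1+\dots+\xi_k|>\varepsilon\big)=O_\varepsilon(1/t).$$
Considering the events that all $\xi_i>\varepsilon/k$, or all $\xi_i<-\varepsilon/k$, we get $\Pr(|\xi_1|>\varepsilon/k)=o(1)$. Considering next the event that $|\xi_1|>2\varepsilon$ and all other $|\xi_i|\le\varepsilon/k$, we get $\Pr(|\xi_1|>2\varepsilon)=O_\varepsilon(1/t)$. So $U=\{v:|\log x_v|\le2\varepsilon\}$ satisfies $\sum_{v\notin U}x_v^p=O_\varepsilon(1)$.

Now consider the link of any vertex $v$. Its members inside $U$ have total weight at most $(1+O(\varepsilon))D$. Its other members $f$ satisfy $\sum x_f^p=O_\varepsilon(t^{k-2})$, and we split them into two groups.

- Those with $x_vx_f\le\frac12$ number $O(D)$, by the bound on $\sum\psi(x_e)$. By Hölder's inequality their total weight is $o(D)$.
- The rest satisfy $x_f\le(2x_v)^{p-1}x_f^p$, so their total weight is $o(D)x_v^{p-1}$.

By (1), $x_v^{p-1}\le1+O(\varepsilon)+o(1)$. Finally let $\varepsilon\to0$ slowly. ∎

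**Lemma 5.** *For fixed $\varepsilon>0$ and large $m$, at most one vertex has weight at most $1-\varepsilon$.*

*Proof.* Call such a vertex *light*. By (1), there is $c=c(\varepsilon)>0$ such that the link of a light vertex $u$ omits at least $cD$ of the $(k-1)$-subsets of $U$. By Lemmas 3 and 4, every member of this link therefore has weight $1+o(1)$. Consequently $\ell_u=(1+o(1))d_H(u)$, and no edge contains two light vertices.

Suppose $u,v$ are light and $x_u\le x_v$, so that $\ell_u\le\ell_v$. Delete $j=\min\{d_H(u),\lfloor cD\rfloor\}$ edges at $u$, and add $j$ subsets of $U$ to the link of $v$. Put $\theta=j/\ell_u\in[c/2,1+o(1)]$. By strict convexity of $z^q$, the new link weights satisfy
$$(\ell_u')^q+(\ell_v')^q-\ell_u^q-\ell_v^q\ge\ell_u^q\big((1-\theta)_+^q+(1+\theta)^q-2-o(1)\big)>0 .$$
With $x_u^p+x_v^p$ fixed, the maximum of $x_u\ell_u+x_v\ell_v$ is $(x_u^p+x_v^p)^{1/p}(\ell_u^q+\ell_v^q)^{1/q}$. So reweighting $u$ and $v$ contradicts extremality. ∎

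**Lemma 6.** *All vertices except possibly the lightest have weight $1+o(1)$. Along a subsequence, one of the following holds.*

- **(A)** *$H=H(L)$, the apex is the lightest vertex, $s>0$ and $\nu=\Omega(D)$.*
- **(B)** *All weights are $1+o(1)$ and $\nu=o(D)$.*

*In both cases Theorem 2(1) holds.*

*Proof.* The first assertion follows from Lemmas 4 and 5, and it gives $n=(1+o(1))t$.

Suppose the lightest vertex $v$ has weight bounded away from $1$. Every $k$-set avoiding $v$ is heavier than every edge through $v$, so $H-v$ is complete by Lemma 3. By (1), the link of $v$ is nonempty and omits $\Omega(D)$ sets. So $n=t+1$ and (A) holds.

Otherwise all weights are $1+o(1)$, and (1) shows that all degrees in $M$ are $o(D)$. Suppose $\nu\ge2cD$ for a fixed $c\in(0,\frac12)$. Replace $\lfloor cD\rfloor$ edges through a vertex $u$ by non-edges avoiding $u$. This changes $P_H(x)$ by $o(D)$. Now lower $x_u$ to $z=(1-c)^{1/(p-1)}$. Then (2) gives
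$$(1-c)(z-1)\le(z^p-1)/p+o(1).$$
This is false, since $z$ is the unique maximiser of $(1-c)z-z^p/p$. So (B) holds. In particular $\binom{n-1}k<m\le\binom nk$, which gives Theorem 2(1). ∎

## 3. Proof of Theorem 2

Assume $s>0$, so that $n=t+1$ and $\nu=D-s$. Subtracting two instances of (1) gives
$$\mu(x_w^{p-1}-x_u^{p-1})+(x_w-x_u)\,e_{k-2}\big((x_i)_{i\ne u,w}\big)=\partial_uP_M-\partial_wP_M.$$
So for vertices of weight $1+o(1)$,
$$x_w-x_u=(1+o(1))\frac{\partial_uP_M-\partial_wP_M}{(p-1)D}.\tag{3}$$

We also need an expansion for the clique. Let $n'\in\{t,t+1\}$, and let $z\in\mathbb R^{n'}$ satisfy $\sum(1+z_u)^p=n'$ and $\|z\|_\infty\le\rho=o(1)$. Then $e_1(z)=-\frac{p-1}2\|z\|_2^2(1+O(\rho))$. Newton's identities give $e_i(z)=O\big(\|z\|_2^2(1+t\rho^2)^{i-1}\big)$ for $2\le i\le k$. Therefore
$$e_k(1+z)=\sum_i\binom{n'-i}{k-i}e_i(z)=\binom{n'}k-\frac{(p-1)D}2\|z\|_2^2\big(1+O(\rho+1/t)\big).\tag{4}$$

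**Part 2.** We may assume (B) and $\nu\ge Kt^{k-2}$. Rescale so that $N=n$, and write $x=1+z$. By (3), $\|z\|_\infty=O(\nu/D)$. Hence $P_M(x)=\nu+\sum d_M(u)z_u+o(\nu^2/D)$. Using (4) and completing the square,
$$P_H(x)\le\binom nk-\nu+\frac{S(M)+o(\nu^2)}{2(p-1)D}.\tag{5}$$
Compare with a hypergraph whose $\nu$ non-edges share a vertex. Give that vertex weight $1-\nu/((p-1)D)$ and the other vertices equal weights. The same expansion gives the right side of (5) with $\nu^2$ in place of $S(M)$. Thus $S(M)\ge(1-o(1))\nu^2$.

Let $d_1\ge d_2\ge\cdots$ be the degrees of $M$, and put $j=10k^2$. Then
$$\sum_{i\le j}d_i\le\nu+\tbinom j2t^{k-2}\le1.1\nu,\qquad \sum_{i>j}d_i^2\le\frac{k^2\nu^2}j=0.1\nu^2.$$
So $d_1\ge0.8\nu$, and a member of $M$ avoiding the first vertex has degree sum at most $0.3\nu$. By (3), such a member would be heavier than every edge through the first vertex, contrary to Lemma 3. So all non-edges share a vertex.

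**Part 3.** Since $M$ is shifted, the lightest vertex lies in every non-edge. Any two such vertices are interchangeable, so we may take the lightest as the apex. Scale the clique weights $1+z_u$ so that $\sum(1+z_u)^p=t$, and let $y\le1+o(1)$ be the weight of the apex. By (3), $\|z\|_\infty=O(y/t)$.

For any such $z$ and any link $L'$ with $s$ edges and average degree $\bar d$, (4) gives
$$P_{H(L')}=\binom tk+ys+y\sum_u(d_{L'}(u)-\bar d)z_u-\frac{(p-1)D}2\|z\|_2^2+O(y^2t^{k-3}).$$
The two terms involving $z$ sum to at most $y^2(S(L')-t\bar d^2)/(2(p-1)D)$. This value is attained, within the error, by
$$z_u=\frac{y(d_{L'}(u)-\bar d)}{(p-1)D}+c_0,$$
where $c_0=O(y^2/t^2)$ restores the norm. Comparing $L$ with $L'$ proves part 3.

**Part 4.** If $H=H(L)$, divide the last expansion by $(t+y^p)^{k/p}$. The result is
$$t^{-k/p}\Big(\tbinom tk+D(\sigma y-y^p/p)+O(t^{k-2})\Big).$$
The maximum of $\sigma y-y^p/p$ is $\sigma^q/q$, attained at $y=\sigma^{q-1}$. This gives both bounds. In the remaining case $\nu=O(t^{k-2})$ and $\sigma=1-O(1/t)$, and the formula follows from (5) and the all-ones vector.

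**Failure of colex.** Put $r=k-1$ and divide $S$ by $t\binom{t-1}{r-1}^2$. The colex link gives $\sigma^{2-1/r}+o(1)$. The complement of a colex family of density $1-\sigma$ gives $2\sigma-1+(1-\sigma)^{2-1/r}+o(1)$. The difference of the main terms is
$$g(\sigma)=\sigma^{2-1/r}-(1-\sigma)^{2-1/r}-(2\sigma-1).$$
This function vanishes at $0$ and $\frac12$, is strictly convex between them, and satisfies $g(1-\sigma)=-g(\sigma)$. Hence
$$g<0\text{ on }(0,\tfrac12),\qquad g>0\text{ on }(\tfrac12,1),\qquad g'(\tfrac12)>0.\tag{6}$$
The claim now follows from part 3. ∎

## 4. An exchange inequality for 3-graphs

From now on $k=3$ and $s>0$. By Theorem 2, either $\nu\le Kt$ or $H=H(L)$. In the first case call all vertices *regular*. In the second, call all vertices except the apex regular. By (3), we may scale $x$ so that regular vertices have weight $1+O(1/t)$. Then $\mu=t^2/2+O(t)$.

With the constants $e_1=e_1(x)$ and $e_2=e_2(x)$, define
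$$\Psi(z)=\frac\mu pz^p+\frac{e_1}2z^2-\frac13z^3-e_2z,\qquad J(M',x')=P_{M'}(x')+\sum_u\Psi(x'_u).$$
For $z=1+O(1/t)$ we have
$$\Psi''(z)=(p-1)\mu\,(1+O(1/t)),\quad \Psi'''(z)=(p-1)\mu\,(p-2+O(1/t)),\quad\Psi''''(z)=O(\mu).\tag{7}$$

**Lemma 7.** *The gradient of $J(M,\cdot)$ vanishes at $x$. Suppose $|M'|=\nu$, $x'\ge0$ and $\sum x'_u=\sum x_u$, and let $\delta$ be as in (2). Then*
$$J(M,x)-J(M',x')\le O(t\delta^2).$$

*Proof.* The first statement is (1), since $\partial_ue_3(x)=e_2-e_1x_u+x_u^2$. When $\sum x'_u=e_1$, Newton's identity gives
$$e_3(x')-\frac\mu p\sum (x'_u)^p=\text{const}-\sum\Psi(x_u').$$
So the second statement is (2). ∎

Let $X,Y$ be sets of regular vertices, either equal or disjoint. Consider families $\mathcal P$ of the following two types.

- **Type 1.** Fix $v\notin X\cup Y$ and take all triples $\{v,u,w\}$ with $u\in X$ and $w\in Y$. Put $y=x_v$, and identify each triple with the pair $uw$.
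- **Type 2.** Take all triples $\{u,w,w'\}$ with $u\in X$ and $w,w'\in Y$. Put $y=1$.

Call $\mathcal P$ a *box* if $M\setminus\mathcal P$ is invariant under all permutations of $X$ and of $Y$. Put $\eta=y/((p-1)\mu)=O(t^{-2})$. For $Z\subseteq\mathcal P$ define
$$T(Z)=\sum_{e\in Z}\ \sum_{\{u,w\}\subseteq e}d_Z(u)d_Z(w)-\frac{p-2}6\sum_ud_Z(u)^3 .$$

**Lemma 8.** *Let $\mathcal P$ be a box. Take $Z=\mathcal P\setminus M$ and $\tau=1$, or $Z=\mathcal P\cap M$ and $\tau=-1$. Suppose that $Z$ has maximum degree $O(t)$. There are numbers $b_X,b_Y,A_X,A_Y=1+O(1/t)$ with the following properties, where $b_u,A_u$ denote the values for the class of $u$.*

1. *$x_u=b_u+\tau\eta\, d_Z(u)(1+O(1/t))$ for $u\in X\cup Y$.*

2. *Put $F(Z')=\sum A_ud_{Z'}(u)^2+2\tau\eta T(Z')$. If $Z'\subseteq\mathcal P$, $|Z'|=|Z|$, and $\Delta=O(t)$ bounds the degrees of both families, then*
$$F(Z')\le F(Z)+O\big(\eta\Delta(S(Z)+S(Z'))/t\big).$$
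*In particular,*
$$S(Z')\le(1+O(1/t))S(Z).\tag{8}$$

3. *Suppose $\mathcal P$ has type 1 and $X,Y$ are disjoint and of size at least two. Then*
$$A_X-A_Y=(p+o(1))(b_Y-b_X)+\frac{c_X-c_Y+o(c_X+c_Y)}{(p-1)\mu}.$$
*Here $c_X=\sum_{w:\,uu'w\in M}x_w$ for distinct $u,u'\in X$, up to an additive $O(1)$ if $X$ contains a member of $M$. The same holds for $c_Y$.*

*Proof.* Write $P_M=P_{M_0}-\tau yP_Z$, where $M_0$ is invariant under permutations of $X$ and of $Y$. Let $M'$ be the family of non-edges obtained by using $Z'$ in place of $Z$.

Vary only the coordinates in $X\cup Y$, keeping their sums over $X$ and over $Y$ fixed. On this affine space, the symmetric cubic $P_{M_0}$ is a constant plus a linear combination of the second and third power sums over $X$ and $Y$. Thus
$$J(M',x')=\text{const}+\sum_{u\in X\cup Y}\Psi_u(x'_u)-\tau yP_{Z'}(x').$$
Here $\Psi_u$ depends only on the class of $u$. The difference $\Psi_u-\Psi$ is a cubic with second derivative $O(t)$ and third derivative $O(1)$, so $\Psi_u$ also satisfies (7).

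By stationarity, $\Psi_u'(x_u)-\tau y\,\partial_uP_Z(x)$ is constant on each class. After subtracting a linear term from $\Psi_u$, we may assume it is zero. Since $y\,\partial_uP_Z=O(t)$, the function $\Psi_u'$ has a zero $b_u=1+O(1/t)$.

Let $\pi=y\prod_{u\in e}b_u$, which is the same for all $e\in\mathcal P$, and put
$$\omega_u=\frac{\pi}{b_u\Psi_u''(b_u)}=\eta(1+O(1/t)).$$
The stationarity equation gives first $x_u-b_u=O(\eta d_Z(u))$, and then
$$x_u-b_u=\tau\omega_ud_Z(u)+r_u,\qquad r_u=O(\eta^2\Delta\, d_Z(u)).$$
This proves part 1.

Set $\zeta_u=\tau\omega_ud_{Z'}(u)+r_u$ and $x'_u=b_u+\zeta_u$. This vector has the required sums, and it equals $x$ when $Z'=Z$. Write $\Sigma=S(Z)+S(Z')$. Then
$$\|\zeta\|_\infty=O(\eta\Delta),\qquad\|\zeta\|_2^2=O(\eta^2\Sigma),\qquad \|r\|_2^2=O(\eta^4\Delta^2\Sigma).$$
Expand $-J(M',x')$ about $(b_u)$. The constant term does not depend on $Z'$. The linear terms from $P_{Z'}$ and the quadratic terms from the $\Psi_u$ add up to
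$$\tfrac12\sum_u\Psi_u''(b_u)\big(\omega_u^2d_{Z'}(u)^2-r_u^2\big).$$
The remaining terms are
$$\tau\pi\sum_{e\in Z'}\sum_{\{u,w\}\subseteq e}\frac{\zeta_u\zeta_w}{b_ub_w}-\frac16\sum_u\Psi_u'''(b_u)\zeta_u^3+O(y\eta^3\Delta^2\Sigma).$$
Discarding $r$ from these expressions costs $O(y\eta^3\Delta^2\Sigma)$, by Cauchy–Schwarz. Using (7) and $\eta\Delta=O(1/t)$, we obtain
$$-J(M',x')=\text{const}+\frac{y\eta}2\big(F(Z')+O(\eta\Delta\Sigma/t)\big),\qquad A_u:=\frac{\pi^2}{y\eta\, b_u^2\Psi_u''(b_u)}.$$

Because the class sums are preserved, $\delta=O(\eta^2\Sigma)$. As $\Sigma\le2n\Delta^2$ and $y\asymp\eta t^2$, the term $t\delta^2$ is absorbed by the error. Lemma 7 now gives the inequality for $F$. Since $T=O(\Delta\Sigma)$, (8) follows.

Finally, $\Psi_X''(b_X)=\Psi''(b_X)-c_X$ with $c_X$ as stated, and $z^2\Psi''(z)$ has logarithmic derivative $p+o(1)$. Taking the logarithm of $A_X/A_Y$ proves part 3. ∎

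We will often compare a star $Z_X$ centred in $X$ with a star $Z_Y$ centred in $Y$, each with $j$ edges, in a box of type 1. They have the same value of $T$, so
$$F(Z_X)-F(Z_Y)=(A_X-A_Y)\,j(j-1).\tag{9}$$
The error term in Lemma 8(2) is then $O(\eta j^3/t)$.

## 5. Every extremal 3-graph is a clique plus a vertex

**Proposition 9.** *For $k=3$ and large $m$, we have $H=H(L)$ for some graph $L$.*

*Proof.* By Theorem 2 we may assume $\nu\le Kt$. Label the vertices $1,\dots,n$ by increasing weight. Write $d(u)$ and $d(u,w)$ for degrees and codegrees in $M$, and put $d(e)=\sum_{u\in e}d(u)$ for a triple $e$.

Call a member of $M$ *bad* if it avoids vertex $1$, and suppose one exists. By shiftedness, all four triples in $[4]$ belong to $M$.

*Claim.* Let $Z=M\cap\mathcal P$ for a box of type 2 with $|Y|\ge n-3$. If $|Z|=o(t)$, then any two members of $Z$ share two vertices.

To see this, note that $S(Z)=\sum_{e,f\in Z}|e\cap f|$. Apply (8) with $|Z|$ triples through a common pair. It shows that only $O(|Z|^2/t)=o(|Z|)$ pairs of members fail to share two vertices. This proves the claim for bounded $|Z|$. If $|Z|\to\infty$, some member shares two vertices with all the others, so some pair lies in at least $|Z|/3$ members. A member not containing that pair would create $\Omega(|Z|)$ failures. The claim follows.

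Suppose first that $\nu=o(t)$. The claim, applied to the box of all triples, shows that $M$ consists exactly of the four triples in $[4]$. Let $Z'$ consist of four triples through one pair. Then $S(Z')=S(M)=36$ and $T(Z')-T(M)=-4(p+1)$. This contradicts Lemma 8(2) with $\tau=-1$.

We may therefore assume that $\nu/n\to c>0$, and that $d(i,j)/n\to\gamma_{ij}\in[0,1]$ for all fixed $i<j$. Then $\sum\gamma_{ij}\le c$. By shiftedness, pairs of codegree at least $\varepsilon n$ have bounded labels. The other pairs contribute at most $3\varepsilon n\nu$ to $\sum d(i,j)^2$. Hence
$$S(M)=\Big(c^2+\sum\gamma_{ij}^2+o(1)\Big)n^2-\#\{(e,f)\in M^2:e\cap f=\emptyset\}.$$
The first $\nu$ triples in lexicographic order have $S=(c^2+\lfloor c\rfloor+\{c\}^2+o(1))n^2$.

By (8) and convexity, $\sum\gamma_{ij}=c$, at most one $\gamma_{ij}$ lies in $(0,1)$, and no two pairs in the support of $\gamma$ are disjoint. So the support is a star $\{12,\dots,1(j+1)\}$ or the triangle on $[3]$. All but $o(n)$ members of $M$ contain a pair of the support, and vertices outside the support have degree $o(n)$.

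Lemmas 3 and 8(1) give
$$d(e)\ge d(f)-O(1)\qquad(e\in M,\ f\notin M).\tag{10}$$
Since $\{1,n-1,n\}\notin M$, every $e\in M$ has $d(e)\ge d(1)-O(1)$.

If the support is a star, the degrees of its leaves sum to $d(1)+o(n)$. So every bad member contains all the leaves, and $j\le3$. Comparing with a bad member in (10) also shows that every triple containing a support pair lies in $M$.

**Case 1: the support is $\{12\}$, or it is the triangle and some bad member does not contain $\{2,3\}$.**

Let $X=[2]$ or $X=[3]$ respectively, and let $Y$ be the other vertices. By (10), all triples with at least two vertices in $X$ belong to $M$, and no triple inside $Y$ does. So $X,Y$ define a box of type 2, which contains $o(t)$ members of $M$.

Put $v=|X|+1$. By shiftedness these members include $\{1,v,v+1\}$ and $\{2,v,v+1\}$. By the claim, they all contain $\{v,v+1\}$.

Now use the type 1 box with fixed vertex $v$ and classes $X$ and $Y'=Y\setminus\{v\}$. In it, $M$ forms a star with two or three edges centred in $Y'$. We have $b_{Y'}-b_X=\Omega(1/t)$, $c_X=(1+o(1))n$ and $c_{Y'}=0$. So $A_X-A_{Y'}=\Omega(1/t)$, and (9) contradicts Lemma 8(2).

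For the remaining two cases, rescale $x$ by a factor $1+O(1/t)$ so that $\Psi'(1)=0$. Redefine $\eta=1/\Psi''(1)\asymp t^{-2}$, and put $\kappa=\eta\Psi'''(1)=p-2+o(1)$. Expanding $\Psi'(x_u)=-\partial_uP_M(x)$ gives
$$1-x_u=\eta d(u)+\eta^2\Big(\frac\kappa2d(u)^2-\sum_{u'\ne u} d(u,u')d(u')\Big)+O(t^{-3}).\tag{11}$$

**Case 2: the support is $\{12,13\}$ or the triangle, and every bad member contains $\{2,3\}$.**

Let $w=n-o(n)$ be the largest vertex with $12w\in M$. Put
$$R=\{r\ge4: r\ne w,\ 23r\in M\},\qquad \beta=|R|\ge1.$$
No triple $1rw$ with $r\ge4$ lies in $M$, since otherwise shiftedness would put $14$ in the support. We have $1\le d(w)\le3$, with $d(w)=3$ if $23w\in M$. Counting the contribution of each member gives
$$d(2)+d(3)-d(1)-d(w)\le2\beta .$$
Up to $o(n)$, we also have $d(1)=2n$, $d(2)=d(3)=n+\beta$, $d(1,2)=d(1,3)=n$ and $d(2,3)=\beta$.

Form $M'$ by replacing $23r$ with $1wr$ for each $r\in R$. Form $x'$ by adding $\eta\beta$ to $x_2,x_3$ and subtracting it from $x_1,x_w$. By (11), $\sum_{r\in R}x_r=\beta(1+o(1/t))$ and
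$$x_2'x_3'-x_1'x_w'\ge2\eta\beta+\eta^2\big(\kappa(n^2-2n\beta-\beta^2)+3n^2-2n\beta+\beta^2\big)+o(\eta).$$
The product of these two quantities is $J(M,x')-J(M',x')$. Taylor expansion at the stationary point $x$, in which the leading cubic terms cancel, gives
$$J(M,x')-J(M,x)=2\eta\beta^2-\kappa\eta^2\beta^2(2n+\beta)+\eta^2\beta^2(\beta-2n)+o(\eta\beta).$$
Subtracting,
$$J(M,x)-J(M',x')\ge(\kappa+3)\eta^2\beta n^2+o(\eta\beta)=\Omega(\eta\beta).$$
Here $\delta=O(\eta\beta/t)$, so this contradicts Lemma 7.

**Case 3: the support is $\{12,13,14\}$.**

The only bad member is $234$. Hence $d(2)=d(3)=d(4)=n-1$, while $d(1)\ge3n-9$ and $d(n-1),d(n)\ge3$. By (11),
$$x_2x_3x_4-x_1x_{n-1}x_n\ge3(\kappa+3)\eta^2n^2+o(\eta)>0 .$$
This contradicts Lemma 3. ∎

## 6. The link: proof of Theorem 1

Now $H=H(L)$. All boxes below have type 1, with the apex as the fixed vertex. By (1), the apex has weight $y=(1+o(1))\sigma^{q-1}$. As in Section 4, $\eta=y/((p-1)\mu)$.

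The graphs $L$ and $\overline L$ are shifted, in opposite orders. By (8) with $X=Y=[t]$, each maximises $S$ up to $O(t^2)$ among graphs on $[t]$ of its size.

### Step 1: the limiting shape

*Along a subsequence, some $G\in\{L,\overline L\}$ differs in $o(t^2)$ pairs from $B_{\lfloor\alpha t\rfloor}$, where $0\le\alpha\le1-1/\sqrt2$.*

A shifted graph splits into a clique of some size $h$ and an independent set of size $w=t-h$. If $\min(h,w)=o(t)$, the assertion holds with $\alpha=0$. So assume that both are $\Omega(t)$.

Let $f$ be the density of the $h\times w$ adjacency matrix of $L$ between the two parts. Let $V_1,V_2$ be the variances of its row and column means. Up to a term depending only on $h,w,f$, we have $S(L)=hw(wV_1+hV_2)$. By orthogonality, $f(1-f)-V_1-V_2$ is the mean square of
$$\text{entry}-\text{row mean}-\text{column mean}+f.$$
Filling the matrix line by line, using the longer lines, achieves at least $hw\max(h,w)f(1-f)-O(t^2)$. So this mean square is $o(1)$.

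The rescaled matrices are monotone, so they converge in $L^2$ along a subsequence. The limit is $\{0,1\}$-valued and is the sum of a function of the row and a function of the column. One of these two functions must therefore be constant.

Thus $L$ or $\overline L$ is asymptotically a clique of size $\gamma t$ joined to an independent set of size $(u-\gamma)t$, with all other vertices isolated. Its limiting edge density is $\rho=2u\gamma-\gamma^2\in(0,1)$, and
$$S/t^3\to\frac{\rho^2}{4\gamma}+\rho\gamma-\frac{\gamma^3}4,\qquad 1-\sqrt{1-\rho}\le\gamma\le\sqrt\rho .$$
For fixed $\rho$ the derivative in $\gamma$ is $-(\rho-\gamma^2)(\rho-3\gamma^2)/(4\gamma^2)$. So the maximum occurs only at an endpoint, where $u=1$ or $u=\gamma$. In either case $L$ or $\overline L$ is close to some $B_{\lfloor\alpha t\rfloor}$. By (6), the limiting density of that graph is at most $\frac12$. This proves the assertion.

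### Step 2: three possible forms

Order the vertices so that $G$ is shifted. Remove its $a$ vertices of degree $t-1$. Call the remaining set $W$, relabel it as $1,\dots,|W|$, and put $E=G[W]$. The last vertex is isolated in $E$. If $E$ is empty, then $G=B_a$.

Otherwise let $h$ be maximal with $\{h,h+1\}\in E$. Put $X=[h]$, $Y=W\setminus X$ and $w=|Y|$. Then $X$ is a clique and $Y$ is independent. Step 1 gives $a+h=\alpha t+o(t)$, so $w\ge0.7t$ and $h\le w/2$.

If $h=1$, then $E$ is a star. Suppose $h\ge2$. View the box $X\times Y$ as a matrix with $h$ rows. Let $Z$ be the smaller of the set of edges and the set of non-edges of $G$ in this box. Then $|Z|=o(t^2)$, and $Z$ contains a full column: the first column consists of edges and the last of non-edges.

Compare the edge $\{h,h+1\}$ with the non-edge $\{1,|W|\}$. Lemmas 3 and 8(1) give $d_E(1)-d_E(h)\le h+O(1)$. So if the shortest row of $Z$ has $\ell$ cells, then
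$$\text{every row of $Z$ has at most }\ell+h+O(1)\text{ cells.}\tag{12}$$
We have $\ell\le w/2$, and $\ell=o(t)$ if $h=\Omega(t)$. Hence every row and column of $Z$ has at most $(\frac12+o(1))w$ cells.

Now $S(Z)$ is the sum, over cells of $Z$, of the row size plus the column size. For fixed $\varepsilon>0$, at most $(|Z|/\varepsilon t)^2=o(|Z|)$ cells have both sizes at least $\varepsilon t$. Thus $S(Z)\le(\frac12+o(1))w|Z|$. If $|Z|\ge w$, filling row by row gives $S\ge w|Z|-w^2/4\ge\frac34w|Z|$, contrary to (8).

So $|Z|<w$. Comparison with a single row in (8) shows that $Z$ has only $O(|Z|^2/t)$ pairs of disjoint edges. If $|Z|$ is bounded, then $Z$ is just the full column.

If $|Z|\to\infty$, the preceding count with threshold $\varepsilon|Z|$ shows that one line contains $(1-o(1))|Z|$ cells. This line is not a row, since then $\ell,h=o(|Z|)$, contrary to (12). So $Z$ is a full column together with $i=o(h)$ other cells. These cells create at least $i(h-1)$ disjoint pairs, so $i=O(h/t)$.

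Suppose $Z$ consists of edges of $G$. Then $h=o(t)$ by Step 1, so $i=0$ and $E$ is $K_{h+1}$ with isolated vertices. Thus $S(E)=2h|E|$. Apply (8) to the box of all pairs in $W$. If $|E|\ge|W|$, the lexicographic graph has $S=\Omega(t|E|)$, a contradiction. Otherwise comparison with a star gives $\binom{h+1}2+1\le(2+o(1))h$, so $h=2$.

Therefore $G$ has one of the following forms, with $a,a'\le0.3t$.

- **(a)** $B_a$ plus a star, possibly empty, that does not span the independent set.
- **(b)** $B_a$ plus a triangle.
- **(c)** $B_{a'}$ minus a star with $h\ge2$ edges centred in the independent set, and minus $i$ further edges between the two sides. Either $i=0$, or $i=O(1)$ and $h=\Omega(t)$.

### Step 3: breaking the ties

Put $\epsilon=1$ if $G=L$, and $\epsilon=-1$ if $G=\overline L$.

**Deleted stars.** Suppose $G$ is $B_{a'}$ minus a set $Z$ of edges between its clique $X$ and its independent set $Y$, where $a'\ge2$ and $w=|Y|\ge0.7t$. Apply Lemma 8(1) to this box and to the box of all pairs. This gives $b_X-b_Y=\epsilon\eta w+O(\eta)$. Since $c_X,c_Y\le y$, Lemma 8(3) gives
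$$A_Y-A_X=(p+o(1))\,\epsilon\eta w .$$
By (9), a deleted star with $j$ edges, where $2\le j\le a'$, must be centred in $Y$ if $\epsilon=1$ and in $X$ if $\epsilon=-1$.

Next suppose (c) holds with $i\ge1$. Let $Z'$ be a star with $h+i$ edges centred in $X$. Then $T(Z')-T(Z)=O(h^2)$, and Lemma 8(2) gives
$$2ih\le(A_Y-A_X)h^2+O(1).$$
This is impossible if $\epsilon=-1$. If $\epsilon=1$, then $\sigma\le\frac12+o(1)$. Using $wh\le t^2/4$,
$$p\eta wh=(2+o(1))\,qy\,wh/t^2\le q2^{-q}+o(1)<1,$$
so it is again impossible. Hence $i=0$.

**Triangle or three-edge star.** Suppose $E$ is $\{12,13,23\}$ or $\{12,13,14\}$. Use the box with $X=\{1,2\}$ and $Y=\{3,4\}$. Inside it, the triangle gives a two-edge star centred in $Y$, and $K_{1,3}$ gives a two-edge star centred in $X$.

Lemma 8(1), applied to this box and to the box of pairs in $W$, gives $b_X-b_Y=(1+o(1))\epsilon\eta$. Also $c_Y-c_X=\epsilon y$. Hence
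$$A_Y-A_X=(p+1+o(1))\,\epsilon\eta.$$
By (9), $E$ is the triangle if $\epsilon=1$ and the star if $\epsilon=-1$.

### Step 4: conclusion

If $G=\overline L$, only form (a) survives, and its complement is $L=C_{t,s}$. If $G=L$, the surviving forms are exactly the three cases in the definition of $Q_{t,s}$. This proves the first statement of Theorem 1.

By Step 1, $G=L$ when $\lim\sigma<\frac12$, and $G=\overline L$ when $\lim\sigma>\frac12$. When $\sigma\to\frac12$, direct computation gives
$$S(C_{t,s})-S(Q_{t,s})=g(\sigma)t^3+O(t^2).$$
Since $g'(\frac12)>0$, Theorem 2(3) selects the stated graph as soon as $t|\sigma-\frac12|$ exceeds a constant depending on $p$. ∎

## 7. Scope of the results

All results require $m$ to be large in terms of $k$ and $p$, and we give no explicit threshold. For $k=3$ and the $O(t)$ values of $s$ nearest $\frac12\binom t2$, the answer is the better of two explicit hypergraphs, as in the Ahlswede–Katona theorem.

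For $k\ge4$ we do not determine the link exactly. By Theorem 2(3), doing so would asymptotically solve the problem of maximising the sum of squared degrees in $(k-1)$-graphs, which to our knowledge is open (see [7]). For $k\ge4$ we have also not shown that $H$ contains a clique on $t$ vertices when $s>D-Kt^{k-2}$.

## References

1. B. M. Ábrego, S. Fernández-Merchant, M. G. Neubauer, W. Watkins, *Sum of squares of degrees in a graph*, arXiv:0808.2234.
2. R. Ahlswede, G. O. H. Katona, *Graphs with maximal number of adjacent pairs of edges*, Acta Math. Acad. Sci. Hungar. 32 (1978), 97–120.
3. S. Bai, L. Lu, *A bound on the spectral radius of hypergraphs with $e$ edges*, arXiv:1705.01593.
4. R. A. Brualdi, A. J. Hoffman, *On the spectral radius of $(0,1)$-matrices*, Linear Algebra Appl. 65 (1985), 133–146.
5. P. Frankl, Z. Füredi, *Extremal problems whose solutions are the blowups of the small Witt-designs*, J. Combin. Theory Ser. A 52 (1989), 129–147.
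6. V. Gruslys, S. Letzter, N. Morrison, *Hypergraph Lagrangians I: the Frankl–Füredi conjecture is false*, arXiv:1807.00793.
7. V. Gruslys, S. Letzter, N. Morrison, *Lagrangians of hypergraphs II: when colex is best*, arXiv:1907.09797.
8. P. Keevash, J. Lenz, D. Mubayi, *Spectral extremal problems for hypergraphs*, SIAM J. Discrete Math. 28 (2014), 1838–1854.
9. L. Lu, *The maximum $p$-spectral radius of hypergraphs with $m$ edges*, arXiv:1803.08653.
10. P. Rowlinson, *On the maximal index of graphs with a prescribed number of edges*, Linear Algebra Appl. 110 (1988), 43–53.
11. R. P. Stanley, *A bound on the spectral radius of graphs with $e$ edges*, Linear Algebra Appl. 87 (1987), 267–269.
12. J. Zheng, H. Li, Y.-Z. Fan, *Spectral Turán problems for nondegenerate hypergraphs*, arXiv:2409.17679.
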